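\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[Discrete Spherical Maximal Averages: A Short Proof]
{A Short Proof of $\ell^p(\Z^d)$-Improving Properties and Sparse Bounds for
Discrete Spherical Maximal Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kesler's $\ell^p$-improving estimates and sparse
bounds for the discrete spherical maximal function in dimensions $d\geq5$. The
spherical averages are dominated by an integral of modulated Gaussians, and
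each of these is compared in $\ell^2$ with an ordinary Gaussian on a
sublattice. The proof does not use the Magyar--Stein--Wainger approximation
formula, transference, estimates for spheres in $\R^d$, or interpolation of
sparse forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a function $f$ on $\R^d$, write $\mathbf A_\lambda f(x)$ for its mean over
the sphere with center $x$ and radius $\lambda$. The operator
$\sup_\lambda|\mathbf A_\lambda|$ is bounded on $L^p(\R^d)$ for
$p>\frac d{d-1}$, by theorems of Stein \cite{Stein} for $d\geq3$ and Bourgain
\cite{B86} for $d=2$. It gains integrability when the radii are confined to
$[1,2)$, as shown by Schlag \cite{Schlag} and by Schlag and Sogge \cite{SS}.
Lacey \cite{Lacey} converts this gain into sparse bounds for the full supremum.

To describe the analogous results on $\Z^d$ we need some notation. A
\emph{cube} is a set $Q=\Z^d\cap(x+[0,\ell)^d)$ with $x\in\Z^d$ and side
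$\ell=\ell(Q)\in\mathbb N$. Its cardinality is $|Q|$, its concentric triple is
$3Q$, and
\[
\ave f_{Q,p}=\Big(\frac1{|Q|}\sum_{x\in Q}|f(x)|^p\Big)^{1/p}.
\]
A collection $\mathcal S$ of cubes is \emph{sparse} if its members $S$ have
pairwise disjoint subsets $E_S$ with $|E_S|>\frac12|S|$.\footnote{The
$\frac12$-sparse collections of \cite{Kesler} may come from arbitrary cubes in
$\R^d$, with sets $E_S$ that overlap twice. Our collections qualify, and \S6
applies unchanged to the wider class.} The sparse norm $\|T:(p,r)\|$ is the
least $C$ for which
\[
|\ave{Tf,g}|\leq C\sup_{\mathcal S\text{ sparse}}\
\sum_{S\in\mathcal S}\ave f_{S,p}\ave g_{S,r}|S|
\]
whenever $f$ and $g$ are finitely supported. For $\lambda$ in
$\tilde\Lambda=\{\lambda>0:\lambda^2\in\mathbb N\}$, put
\[
\sA_\lambda f(x)=\frac1{N_\lambda}\sum_{y\in\Z^d:\,|y|=\lambda}f(x-y),
\qquad N_\lambda=|\{y\in\Z^d:|y|=\lambda\}|.
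\]
The basic result on these averages is the following.

\begin{theorem}[Magyar, Stein, and Wainger \cite{MSW}]\label{T:MSW}
If $d\geq5$ and $p>\frac d{d-2}$, then
$\sup_{\lambda\in\tilde\Lambda}|\sA_\lambda|$ is bounded on $\ell^p(\Z^d)$.
\end{theorem}

Our purpose is to give a short proof of its two refinements in \cite{Kesler}.
Let $\mathcal R(d)$ be the open triangle with vertices
\[
(0,1),\qquad\Big(\frac{d-2}d,\frac2d\Big),\qquad
\Big(\frac{d-2}d,\frac{d-2}d\Big).
\]

\begin{theorem}[Kesler]\label{T:Imp}
Let $d\geq5$ and $(\frac1p,\frac1r)\in\mathcal R(d)$. There is $A=A(d,p,r)$
such that
\begin{equation}\label{E:Imp}
\Big\|\sup_{\Lambda\leq\lambda<2\Lambda}|\sA_\lambda|\Big\|_{\ell^p\to\ell^{r'}}
\leq A\Lambda^{d(1/r'-1/p)},\qquad\Lambda=1,2,4,\dots.
\end{equation}
In the other direction, any $1\leq p,r\leq\infty$ for which \eqref{E:Imp} holds
satisfy
\begin{equation}\label{E:Nec}
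\max\Big\{\frac1p+\frac2d,\ \frac1r+\frac2{pd}\Big\}\leq1.
\end{equation}
\end{theorem}

\begin{theorem}[Kesler]\label{T:Sp}
Let $d\geq5$ and $(\frac1p,\frac1r)\in\mathcal R(d)$. Then
\begin{equation}\label{E:Sp}
\Big\|\sup_{\lambda\in\tilde\Lambda}|\sA_\lambda|:(p,r)\Big\|<\infty.
\end{equation}
In the other direction, any $p,r\geq1$ with $\frac1p+\frac1r>1$ for which
\eqref{E:Sp} holds satisfy \eqref{E:Nec}.
\end{theorem}

The restriction $\frac1p+\frac1r>1$ is implicit in \cite{Kesler}. When it
fails, a chain of nested cubes makes the supremum over $\mathcal S$ infinite
for all nonzero $f$ and $g$, and \eqref{E:Sp} is vacuous.

\section{Discussion of Results}

The proofs in \cite{Kesler} begin with the approximation formula of \cite{MSW}.
It writes $\sA_\lambda$ as a main term, built from Gauss sums and the Fourier
transform of the Euclidean sphere, plus an error. Improving and sparse
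estimates are then proved for each piece. The range of exponents is enlarged
for $d\geq6$ in \cite{Kesler2}.

The simplest earlier proof known to us is that of Kesler, Lacey, and Mena
\cite{KLM}. They obtain a quadrilateral containing $\mathcal R(d)$ and, for
indicator functions, the vertex $(\frac{d-2}d,\frac{d-2}d)$. Their argument
takes as input the approximation formula, the maximal estimates of \cite{MSW}
for its main and error terms, the transference principle of \cite{MSW}, and an
$L^2$ maximal estimate for the high frequencies of the Euclidean sphere. A
further lemma on sparse forms passes from indicators to general functions. We
need none of these tools. We do not treat the additional exponents of
\cite{Kesler2,KLM}, nor the weak-type endpoint of Lai and Liu \cite{LL}.

Both \eqref{E:Imp} and \eqref{E:Sp} come from one inequality. Let
\[
M_\lambda f(x)=\sup_{\mu\geq\lambda}\ \mu^{-d}\sum_{|y|\leq\mu}|f(x-y)|,
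\]
so that $M_1$ is the Hardy--Littlewood maximal operator. For every $H>0$ we
construct an operator $\sE_H$, independent of $\lambda$, with
\begin{equation}\label{E:Split}
|\sA_\lambda f|\leq A\big(H^2M_\lambda f+\sE_Hf\big),\qquad
\|\sE_Hf\|_2\leq AH^{2-d/2}\|f\|_2.
\end{equation}
A splitting with these exponents is due to Ionescu \cite{Ionescu}, who follows
a method of Bourgain \cite{B85}. The idea of combining it with a stopping time
is from \cite{KLM}. Our contribution is a direct proof of \eqref{E:Split}. We
also pass to general functions inside a single cube, before any sparse form
appears, where Minkowski's inequality is enough.

To prove \eqref{E:Split}, we write the sphere as an integral over $t\in\R/\Z$
of Gaussians of width $\Lambda\simeq\lambda$ modulated by
$e^{2\pi it|y|^2}$, and take absolute values inside the integral. This step,
and the formula \eqref{E:FT} for the Fourier transforms, are from Magyar's
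treatment \cite{Magyar} of one dyadic block of radii. The observation that
handles all blocks at once is that, after the substitution
$t=\frac aq+\frac\beta{\Lambda^2}$, the supremum over $\Lambda$ can also be
taken inside the integral. For fixed $(\frac aq,\beta)$ this leaves a lacunary
maximal function of Gaussians. We compare it with the Hardy--Littlewood
operator on $q\Z^d$ by a square function, in the manner of \cite{Stein}. As in
\cite{MSW}, the Gauss sums are factored out as a multiplier that does not
depend on the scale.

The work closest in spirit is that of Lyall, Magyar, Newman, and Woolfitt
\cite{LMNW}, who prove the case $p=2$ of Theorem \ref{T:MSW} without
transference or the approximation formula. They too use Magyar's Gaussians and
averages on sublattices, but they decompose $f$ in frequency, using the moduli
$\operatorname{lcm}(1,\dots,2^j)$. Comparison with discrete Gaussians also
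appears, for dimension-free bounds, in the work of Hormozi, Niksi\'nski, and
Wr\'obel \cite{HNW}.

We prove \eqref{E:Split} in \S3, \eqref{E:Imp} in \S4, \eqref{E:Sp} in \S5, and
the necessity of \eqref{E:Nec} in \S6.

Throughout, $d\geq5$, the radius $\lambda$ lies in $\tilde\Lambda$, and the
scale $\Lambda$ lies in $\{1,2,4,\dots\}$. Constants $A,A_0,A_1,\dots$ depend
only on $d,p,r$, and those without a subscript may differ at each occurrence.

\section{Decomposition of Discrete Spherical Averages}

Write $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\sum_{y\in\Z^d}f(y)e(-y\cdot\xi)$,
and $\phi_L(y)=L^{-d}e^{-\pi|y|^2/L^2}$. We rely on four classical facts.
\begin{enumerate}
\item[(i)] Sums of $d\geq5$ squares (see \cite{Grosswald}):
$A^{-1}\lambda^{d-2}\leq N_\lambda\leq A\lambda^{d-2}$.
\item[(ii)] Dirichlet's theorem: the arcs $|t-\frac aq|\leq\frac1{q\Lambda}$,
with $1\leq a\leq q\leq\Lambda$ and $(a,q)=1$, cover $\R/\Z$.
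\item[(iii)] Poisson summation for a Gaussian: if $\operatorname{Re}w>0$, then
\[
\sum_{y\in\Z^d}e^{-\pi w|y|^2}e(-y\cdot\xi)
=w^{-d/2}\sum_{k\in\Z^d}e^{-\pi|\xi-k|^2/w}.
\]
\item[(iv)] The Hardy--Littlewood theorem: $M_1$ is of weak type $(1,1)$ and is
bounded on $\ell^2(\Z^d)$.
\end{enumerate}
Splitting $\Z^d$ into the ball $|y|\leq2L$ and dyadic annuli shows that
\begin{equation}\label{E:Gauss}
\phi_L*|f|\leq AM_\lambda f\qquad\text{if }1\leq\lambda\leq2L.
\end{equation}

Let $\omega=(\frac aq,\beta)$ range over all pairs with $1\leq a\leq q$,
$(a,q)=1$, and $\beta\in\R$. Integration $d\omega$ means summation over
$\frac aq$ and Lebesgue integration in $\beta$. To each $\omega$ we attach two
numbers and a family of kernels:
\[
b=\max\{1,|\beta|\},\qquad h=qb,\qquad
K^\omega_\Lambda(y)=\phi_\Lambda(y)\,
e\Big(\Big(\frac aq+\frac\beta{\Lambda^2}\Big)|y|^2\Big).
\]
In the next three results, $f$ is finitely supported.

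\begin{lemma}\label{L:Dom}
If $\Lambda\leq\lambda<2\Lambda$, then
$\displaystyle|\sA_\lambda f|\leq
A\int_{h\leq\Lambda}|K^\omega_\Lambda*f|\,d\omega$.
\end{lemma}

\begin{proof}
For $y\in\Z^d$ the number $|y|^2-\lambda^2$ is an integer, so
\[
1_{\{|y|=\lambda\}}=\Lambda^de^{\pi\lambda^2/\Lambda^2}
\int_{\R/\Z}\phi_\Lambda(y)\,e(t|y|^2)\,e(-t\lambda^2)\,dt.
\]
With (i), this gives
\[
|\sA_\lambda f|\leq A\Lambda^2\int_{\R/\Z}
\big|\big(\phi_\Lambda\,e(t|\cdot|^2)\big)*f\big|\,dt.
\]
Cover $\R/\Z$ by the arcs in (ii), and put $t=\frac aq+\frac\beta{\Lambda^2}$
on each. Then $\Lambda^2dt=d\beta$, and the conditions $q\leq\Lambda$ and
$|\beta|\leq\Lambda/q$ say exactly that $h\leq\Lambda$.
\end{proof}

The next lemma contains all the cancellation that we use.

\begin{lemma}\label{L:Max}
The maximal function
$K^\omega_*f=\sup_{\Lambda\geq h}|K^\omega_\Lambda*f|$ satisfies
\[
\|K^\omega_*f\|_2\leq Ah^{-d/2}\log(2b)\,\|f\|_2.
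\]
\end{lemma}

\begin{proof}
We compare $K_\Lambda=K^\omega_\Lambda$ with
$P_\Lambda=q^d\phi_\Lambda1_{q\Z^d}$. Since
$P_\Lambda(qn)=\phi_{\Lambda/q}(n)$, applying \eqref{E:Gauss} and (iv) on each
coset of $q\Z^d$ gives
\begin{equation}\label{E:Sub}
\Big\|\sup_{\Lambda\geq q}|P_\Lambda*u|\Big\|_2\leq A\|u\|_2,
\qquad u\in\ell^2(\Z^d).
\end{equation}

Fourier inversion on $(\Z/q\Z)^d$ gives
$e(a|y|^2/q)=\sum_{k\bmod q}G(k)e(k\cdot y/q)$, where
$G(k)=q^{-d}\sum_{n\bmod q}e((a|n|^2-k\cdot n)/q)$. Expanding the square,
\[
|G(k)|^2\leq q^{-2d}\sum_{j\bmod q}\Big|\sum_{n\bmod q}e(2aj\cdot n/q)\Big|
\leq(2/q)^d,
\]
because the inner sum vanishes unless $2j\equiv0\pmod q$. Put $z=1-2i\beta$.
Applying (iii) with $w=z/\Lambda^2$ and with $w=q^2/\Lambda^2$, we find
\begin{equation}\label{E:FT}
\begin{aligned}
\widehat{K_\Lambda}(\xi)
&=\sum_{k\in\Z^d}z^{-d/2}G(k)\,e^{-\pi\Lambda^2|\xi-k/q|^2/z},\\
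\widehat{P_\Lambda}(\xi)&=\sum_{k\in\Z^d}e^{-\pi\Lambda^2|\xi-k/q|^2}.
\end{aligned}
\end{equation}
As $b^2\leq|z|^2\leq5b^2$, we have $|z^{-d/2}G(k)|\leq Ah^{-d/2}$ and
$\operatorname{Re}(1/z)=|z|^{-2}\geq1/(5b^2)$.

Let $k_\xi$ be the lattice point with $q\xi-k_\xi\in[-\frac12,\frac12)^d$, and
let $m(\xi)=z^{-d/2}G(k_\xi)$. This multiplier is $\Z^d$-periodic and does not
depend on $\Lambda$. With $v=\pi\Lambda^2|\xi-k_\xi/q|^2$, separating the term
$k=k_\xi$ in \eqref{E:FT} gives
\[
|\widehat{K_\Lambda}-m\widehat{P_\Lambda}|(\xi)\leq Ah^{-d/2}
\Big(|e^{-v/z}-e^{-v}|
+\sum_{k\neq k_\xi}e^{-\pi\Lambda^2|q\xi-k|^2/(5h^2)}\Big).
\]
The first term in parentheses vanishes if $v=0$ and is otherwise at most
$A\min\{v,1,b^2/v\}$. Since $v$ quadruples when $\Lambda$ doubles, its sum over
$\Lambda$ is at most $A\log(2b)$. The second term is at most $Ah/\Lambda$ for
$\Lambda\geq h$, because $|q\xi-k|\geq\frac12|k-k_\xi|$. Hence, for every
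$\xi$,
\begin{equation}\label{E:Diff}
\sum_{\Lambda\geq h}|\widehat{K_\Lambda}-m\widehat{P_\Lambda}|(\xi)
\leq Ah^{-d/2}\log(2b).
\end{equation}

Define $u$ by $\widehat u=m\widehat f$, so that
$\|u\|_2\leq Ah^{-d/2}\|f\|_2$. Then
\[
K^\omega_*f\leq\sup_{\Lambda\geq q}|P_\Lambda*u|
+\Big(\sum_{\Lambda\geq h}|K_\Lambda*f-P_\Lambda*u|^2\Big)^{1/2}.
\]
Estimate the first term by \eqref{E:Sub}, and the second by Plancherel's
theorem and \eqref{E:Diff}.
\end{proof}

\begin{prop}\label{P:Split}
For all $H>0$ and $\lambda\in\tilde\Lambda$, the estimates \eqref{E:Split} hold
with
\[
\sE_Hf=\int_{h>H}K^\omega_*f\,d\omega.
\]
\end{prop}

\begin{proof}
For each $q\leq H$, the set $\{h\leq H\}$ involves at most $q$ numerators and
an interval of $\beta$ of length $2H/q$. Therefore
\begin{equation}\label{E:Vol}
\int_{h\leq H}\log(2b)\,d\omega\leq2H\sum_{q\leq H}\log\frac{2H}q
\leq2H\int_0^H\log\frac{2H}t\,dt\leq AH^2.
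\end{equation}
In particular, $\{h\leq H\}$ has measure at most $AH^2$. Now split the integral
in Lemma \ref{L:Dom} at $h=H$. Since $|K^\omega_\Lambda|=\phi_\Lambda$, the
part with $h\leq H$ is at most $AH^2M_\lambda f$ by \eqref{E:Gauss}. The part
with $H<h\leq\Lambda$ is at most $\sE_Hf$. Finally, Minkowski's inequality,
Lemma \ref{L:Max}, and \eqref{E:Vol}, applied on the sets
$2^jH<h\leq2^{j+1}H$, give
\[
\|\sE_Hf\|_2\leq A\sum_{j\geq0}(2^jH)^{2-d/2}\|f\|_2\leq AH^{2-d/2}\|f\|_2,
\]
because $d>4$.
\end{proof}

\begin{remark}
Theorem \ref{T:MSW} is not used in this paper, but it follows at once. By
\eqref{E:Split} and (iv), for a finite set $F$,
\[
|\{\textstyle\sup_\lambda\sA_\lambda1_F>\sigma\}|
\leq A(\sigma^{-1}H^2+\sigma^{-2}H^{4-d})|F|.
\]
The choice $H=\sigma^{-1/(d-2)}$ gives the restricted weak-type bound
$A\sigma^{-d/(d-2)}|F|$ of \cite{Ionescu}, and interpolation with $\ell^\infty$
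gives Theorem \ref{T:MSW}.
\end{remark}

\section{Improving Properties for
\texorpdfstring{$\sup_{\Lambda\leq\lambda<2\Lambda}|\sA_\lambda|$}{a Dyadic Block of Radii}}

The three sides of the triangle show that $(\frac1p,\frac1r)\in\mathcal R(d)$
exactly when
\begin{equation}\label{E:Range}
p<r'<\gamma\quad\text{and}\quad\frac d2<\gamma,
\qquad\text{where }\gamma=\frac{p(d-2)}2.
\end{equation}
We fix such $p$ and $r$ for this section and the next. Both sections rest on
the following local estimate.

\begin{lemma}\label{L:Loc}
Let $Q$ be a cube, let $\alpha>0$, and let $f\geq0$ be finitely supported with
$\|f\|_p^p\leq\alpha^p|Q|$. Call $\lambda$ \emph{admissible at $x$} if
$M_\lambda(f^p)(x)\leq\alpha^p$, and let $U(x)$ be the supremum of
$\sA_\lambda f(x)$ over these radii. Then $\ave U_{Q,r'}\leq A\alpha$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\alpha=1$. For $t\geq1$ let $F_t=\{f>t\}$, and let
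$u_t(x)$ be the supremum of $\sA_\lambda1_{F_t}(x)$ over the same admissible
radii. Then $0\leq u_t\leq1$. Since $f\leq1+\int_1^\infty1_{F_t}\,dt$, we have
\[
U\leq1+\int_1^\infty u_t\,dt.
\]
From $1_{F_t}\leq t^{-p}f^p$ we get $|F_t|\leq t^{-p}|Q|$, and also
$M_\lambda1_{F_t}(x)\leq t^{-p}$ when $\lambda$ is admissible at $x$. So
\eqref{E:Split} gives
\[
u_t\leq A_0\big(H^2t^{-p}+\sE_H1_{F_t}\big)\qquad\text{for all }H>0.
\]
Given $\sigma>0$, choose $H$ with $A_0H^2t^{-p}=\sigma/2$. By Chebyshev's
inequality and \eqref{E:Split},
\[
|\{u_t>\sigma\}|\leq A\sigma^{-2}H^{4-d}|F_t|
\leq A\sigma^{-2}(\sigma t^p)^{2-d/2}\,t^{-p}|Q|
=A\sigma^{-d/2}t^{-\gamma}|Q|.
\]
By \eqref{E:Range} we can fix $s$ with $\max\{r',\frac d2\}<s<\gamma$. Because
$u_t\leq1$ and $s>\frac d2$,
\[
\ave{u_t}_{Q,s}^s\leq At^{-\gamma}\int_0^1\sigma^{s-1-d/2}\,d\sigma
\leq At^{-\gamma}.
\]
The inequalities of H\"older and Minkowski now give
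\[
\ave U_{Q,r'}\leq\ave U_{Q,s}\leq1+A\int_1^\infty t^{-\gamma/s}\,dt\leq A.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{E:Imp}]
We may assume $f\geq0$. Tile $\Z^d$ by cubes $Q$ of side $2\Lambda$. On $Q$ we
have $\sA_\lambda f=\sA_\lambda(f1_{3Q})$ for $\lambda<2\Lambda$. If
$f1_{3Q}\neq0$, apply Lemma \ref{L:Loc} to this function with
$\alpha=\Lambda^{-d/p}\|f1_{3Q}\|_p$. Every $\lambda\geq\Lambda$ is admissible
at every point, so
\[
\Big\|1_Q\sup_{\Lambda\leq\lambda<2\Lambda}\sA_\lambda f\Big\|_{r'}
\leq A\Lambda^{d(1/r'-1/p)}\|f1_{3Q}\|_p.
\]
Take the $\ell^{r'}$ norm over $Q$. Since $r'>p$, we have
$\big(\sum_Q\|f1_{3Q}\|_p^{r'}\big)^{1/r'}\leq3^{d/p}\|f\|_p$, and
\eqref{E:Imp} follows.
\end{proof}

\section{Sparse Domination for
\texorpdfstring{$\sup_\lambda|\sA_\lambda|$}{the Full Supremum}}

We now insert Lemma \ref{L:Loc} into the usual recursion, as in
\cite{Lacey,KLM}. It suffices to consider finitely supported $f,g\geq0$. For a
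dyadic cube $Q$, put
\[
\sA_Qf=1_Q\sup_{\lambda\leq\ell(Q)}\sA_\lambda f,
\]
which depends only on $f1_{3Q}$.

\begin{lemma}\label{L:Rec}
Every dyadic cube $Q$ has a family $\mathcal P(Q)$ of disjoint dyadic subcubes,
of total cardinality at most $\frac12|Q|$, such that
\[
\ave{\sA_Qf,g}\leq A\ave f_{3Q,p}\ave g_{3Q,r}|3Q|
+\sum_{P\in\mathcal P(Q)}\ave{\sA_Pf,g}.
\]
\end{lemma}

\begin{proof}
We may assume $f1_{3Q}\neq0$. By (iv), if $A_1$ is large enough, the set
\[
B=\big\{x\in Q:M_1(f^p1_{3Q})(x)>A_1\ave f_{3Q,p}^p\big\}
\]
has $|B|\leq\frac12|Q|$. Let $\mathcal P(Q)$ consist of the maximal dyadic
cubes contained in $B$. Let $U$ be the function that Lemma \ref{L:Loc}
associates with $f1_{3Q}$ and $\alpha=A_2\ave f_{3Q,p}$, where $A_2\geq3^{d/p}$
is a large constant.

Fix $x\in Q$ and $\lambda\leq\ell(Q)$. Let $R\subset Q$ be the dyadic cube
containing $x$ with $\lambda\leq\ell(R)<2\lambda$. If $R\subset B$, then $R$
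lies in some $P\in\mathcal P(Q)$, and $\sA_\lambda f(x)\leq\sA_Pf(x)$.
Otherwise there is $x'\in R\setminus B$. Since $|x-x'|\leq2\sqrt d\,\lambda$,
\[
M_\lambda(f^p1_{3Q})(x)\leq(1+2\sqrt d)^dM_1(f^p1_{3Q})(x')\leq\alpha^p
\]
if $A_2$ is large enough. So $\lambda$ is admissible at $x$, and
$\sA_\lambda f(x)\leq U(x)$. We have shown that
\[
\sA_Qf\leq1_QU+\sum_{P\in\mathcal P(Q)}\sA_Pf.
\]
Pair this with $g$, and use
$\ave{1_QU,g}\leq\ave U_{Q,r'}\ave g_{Q,r}|Q|$ and Lemma \ref{L:Loc}.
\end{proof}

\begin{proof}[Proof of \eqref{E:Sp}]
After a translation, $f$ and $g$ are supported in $[0,L)^d$ for some $L$. If
$Q_0$ is a dyadic cube with corner $0$ and side at least $\sqrt d\,L$, then
$\ave{\sup_\lambda\sA_\lambda f,g}=\ave{\sA_{Q_0}f,g}$. Apply Lemma \ref{L:Rec}
to $Q_0$, then to the members of $\mathcal P(Q_0)$, and so on. The cubes shrink
at each step, so we obtain a finite family $\mathcal F$ with
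\[
\Big\langle\sup_\lambda\sA_\lambda f,g\Big\rangle
\leq A\sum_{Q\in\mathcal F}\ave f_{3Q,p}\ave g_{3Q,r}|3Q|.
\]
The sets $D_Q=Q\setminus\bigcup_{P\in\mathcal P(Q)}P$, for $Q\in\mathcal F$,
are pairwise disjoint, and $|D_Q|\geq\frac12|Q|$.

It remains to split the cubes $S=3Q$ into boundedly many sparse collections.
This is standard (compare \cite{LN}), and we include the argument. List the
cubes in order of nondecreasing size. Every earlier cube $3Q'$ that meets $S$
lies in $3S$, so these cubes satisfy
\[
\sum|3Q'|\leq2\cdot3^d\sum|D_{Q'}|\leq2\cdot9^d|S|.
\]
Color the cubes in order, using $5\cdot9^d$ colors. When $S$ is reached, there
is a color whose earlier cubes cover at most $\frac25|S|$ points of $S$. Give
$S$ that color, and let $E_S$ be the part of $S$ that they leave uncovered.
With these sets, each color class is sparse.
\end{proof}

\section{Counterexamples}

We use the two examples of \cite{Kesler}, and treat both theorems together.

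\begin{prop}\label{P:Nec}
Suppose that \eqref{E:Imp} holds, or that $\frac1p+\frac1r>1$ and \eqref{E:Sp}
holds. Then $p$ and $r$ satisfy \eqref{E:Nec}.
\end{prop}

\begin{proof}
Let one of $f,g\geq0$ be $1_{\{0\}}$, and let the other be supported in
$\{\Lambda\leq|x|<2\Lambda\}$. We claim that
\begin{equation}\label{E:Test}
\Big\langle\sup_{\Lambda\leq\lambda<2\Lambda}\sA_\lambda f,g\Big\rangle
\leq A\Lambda^{d(1-1/p-1/r)}\|f\|_p\|g\|_r.
\end{equation}
Under \eqref{E:Imp} this is H\"older's inequality. Under \eqref{E:Sp}, note
that a cube $S$ contributes at most $|S|^{1-1/p-1/r}\|f\|_p\|g\|_r$ to a sparse
form, and contributes nothing unless $0\in S$ and
$\ell(S)\geq\Lambda/\sqrt d$. A sparse collection has at most $A$ cubes that
contain $0$ and have $2^j\leq\ell(S)<2^{j+1}$, since their sets $E_S$ all lie
in $[-2^{j+1},2^{j+1}]^d$. Summing a geometric series in $j$ gives
\eqref{E:Test}.

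First take $f=1_{\{0\}}$ and $g=1_{\{\Lambda\leq|x|<2\Lambda\}}$. Each of the
$3\Lambda^2$ spheres in this annulus contributes $1$ to the left side of
\eqref{E:Test}, so $\Lambda^2\leq A\Lambda^{d(1-1/p)}$. Next take
$f=1_{\{|x|=\Lambda\}}$ and $g=1_{\{0\}}$. The left side equals $1$, so (i)
gives $1\leq A\Lambda^{d(1-1/r)-2/p}$. Letting $\Lambda\to\infty$ in these two
inequalities yields \eqref{E:Nec}.
\end{proof}

Together with \S4 and \S5, Proposition \ref{P:Nec} completes the proofs of
Theorems \ref{T:Imp} and \ref{T:Sp}.

\end{document}
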